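\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}{\mathrm{GL}}
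\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ve}{\varepsilon}

\title[Components of generic character varieties]{Components of generic character varieties in types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the connected components of the generic character varieties of a punctured sphere for the groups $\Spin_{2n+1}$, $\SO_{2n+1}$ and $\Sym_{2n}$. The local monodromies are semisimple, with arbitrary multiplicities and without the eigenvalue $-1$. For the two simply connected groups, the number of components is the order of the generic stabilizer for the Langlands dual group. For $\Spin_{2n+1}$ it is a power of two, and it can be as large as $2^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}
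\label{sec:intro}
The ground field is $\BC$ throughout.

\subsection{Generic character varieties}

Let $G$ be a connected reductive group, and let $\mathcal C_1,\dots,\mathcal C_k$ be semisimple conjugacy classes in $G$, with $k\ge3$. The \emph{character variety}
\[
X_G=\{(g_1,\dots,g_k)\in \mathcal C_1\times\dots\times \mathcal C_k\mid g_1\cdots g_k=1\}/\!\!/G
\]
parametrizes $G$-local systems on a sphere with $k$ punctures and prescribed local monodromy. It is called \emph{generic} when the eigenvalues alone prevent a solution from lying in a proper parabolic subgroup. The first topological problem about $X_G$ is to find its connected components.

For $\GL_n$, Hausel, Letellier and Rodriguez-Villegas \cite{HLRV13} proved that a nonempty generic character variety is connected, and Shu \cite{Shu26} has recently removed the genericity assumption. For a group with connected centre, Giannini, Kamgarpour, Nam and Whitbread \cite{GKNW} treated the case in which \emph{every} class is strongly regular. By counting points over finite fields, they found $|\pi_0(Z(G^\vee))|$ components, where $G^\vee$ is the Langlands dual group. In all these cases the components are accounted for by the fundamental group of $[G,G]$. We shall see that this fails for non-regular classes in types $B$ and $C$, and we determine the correct count.

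\subsection{Rigid local systems}

When $X_G$ is finite, the problem is to count rigid local systems. An irreducible local system is \emph{cohomologically rigid} if it has no first order deformation preserving the local monodromy. It is \emph{physically rigid} if the local monodromy determines it. Katz \cite{Kat96} proved that the two notions agree for $\GL_n$. They differ for $\mathrm{PGL}_2$, where Kamgarpour, Nam and Pusk\'as \cite{KNP} exhibit a disconnected zero-dimensional character variety. Rigid symplectic systems of rank four were studied by Bogner and Reiter \cite{BR13}. Our results show that the number of cohomologically rigid systems with given generic local monodromy is unbounded, even among simply connected simple groups.

\subsection{Main results}
\label{sec:intro:main}

A \emph{type} of rank $2n$ is a tuple $m=(m_1,\dots,m_k)$ of multisets, each consisting of $2n$ elements of $\BC^\times-\{-1\}$ and each stable under inversion. We write $m_i(\xi)$ for the multiplicity of $\xi$. A \emph{selection} is a tuple of multisets $\mu_i$, all of the same positive size, such that $\mu_i(\xi)+\mu_i(\xi^{-1})\le m_i(\xi)$ for all $i$ and $\xi$. Selections record the possible eigenvalues on an isotropic subspace. The type is \emph{generic} if
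\[
\prod_{i,\xi}\xi^{\mu_i(\xi)}\ne1\qquad\text{for every selection }\mu .
\]

A type determines $k$ semisimple classes in $\Sym_{2n}$. After adding one eigenvalue $1$ to each $m_i$, it also determines $k$ classes in $\SO_{2n+1}$, and every semisimple class of $\SO_{2n+1}$ with connected centralizer arises in this way. For both groups, our notion of genericity is that of \cite{GKNW}. Denote the character varieties by $X_\Sym(m)$ and $X_\SO(m)$. Let $X_\Spin(m)$ be the character variety for any choice of lifts of the classes to $\Spin_{2n+1}$.

In Definition~\ref{def:B} we attach to $m$ a set $B(m)$ of polynomials in two variables, cut out by explicit inhomogeneous linear equations. If $B(m)$ is nonempty, let $c(m)$ be the number of irreducible factors of its general member. Our main result is the following.

\begin{thmintro}[Theorem~\ref{thm:SO} \& Example~\ref{eg:rigid}]
\label{thm:1}
Let $m$ be a generic type of rank $2n$. Each of $X_\Spin(m)$, $X_\SO(m)$ and $X_\Sym(m)$ is nonempty if and only if $B(m)$ is nonempty. In that case $X_\Spin(m)$ has exactly $2^{c(m)-1}$ connected components, and $X_\SO(m)$ has exactly $2^{c(m)}$.

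One has $1\le c(m)\le n$, and the upper bound is attained for every $n$.
\end{thmintro}

For instance, there are $2^n$ pairwise non-isomorphic, irreducible, cohomologically rigid $\SO_{2n+1}$-local systems on the thrice-punctured sphere that share the same generic local monodromy. In the other direction, Corollary~\ref{cor:conn} gives a simple inequality which ensures that $X_\Spin(m)$ is connected.

The symplectic count is governed by the integer
\[
h(m)=2n(k-2)-\sum_{i}m_i(1).
\]

\begin{thmintro}[Theorem~\ref{thm:Sp}]
\label{thm:2}
Let $m$ be generic with $X_\Sym(m)$ nonempty. Then $h(m)\geq0$. The variety $X_\Sym(m)$ is connected if $h(m)>0$, and has exactly two components if $h(m)=0$.
\end{thmintro}

The two answers take the same form when expressed through the dual group.

\begin{thmintro}[Theorem~\ref{thm:dual}]
\label{thm:3}
Let $m$ be generic with $B(m)$ nonempty. The number of components of $X_\Spin(m)$ is the order of the stabilizer in $\PSp_{2n}$ of a general point of any component of $X_\Sym(m)$. The number of components of $X_\Sym(m)$ is the order of the stabilizer in $\SO_{2n+1}$ of a general point of any component of $X_\SO(m)$.
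\end{thmintro}

\subsection{Strategy of the proof}

We first replace local systems by Higgs bundles with generic residues. Connections and Higgs fields form affine bundles of equal rank over the same family of parabolic bundles, so the two moduli spaces have equally many components. This adapts an idea of Crawley-Boevey and Van den Bergh \cite{CBVdB04}; see also \cite{CB04}.

Next we study the spectral curves on a blown-up ruled surface, of the kind used for $\GL_n$ in \cite{Sza15,DDP18,LL25}. Here the surface carries an involution with a fixed curve $Z$. Unlike for $\GL_n$, genericity does not make the spectral curves irreducible. We use the Hodge index theorem to determine how a general one decomposes and how it meets $Z$.

Finally we bound the number of components of a general Hitchin fibre, by a concrete version of the method of Ng\^o \cite{Ngo10}, and construct enough locally constant invariants to reach the bound. For $\Sym_{2n}$ the invariant is a form of Mumford's parity \cite{Mum71}. For $\SO_{2n+1}$, the rigid components of the spectral curve give rise to auxiliary orthogonal bundles, and we use their Stiefel--Whitney classes. Langlands duality for Hitchin fibres in types $B$ and $C$ was studied in \cite{Hit07,DP12}, and with nilpotent residues in \cite{WWW24}.

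\subsection{Further problems}

We do not treat classes with the eigenvalue $-1$. Their centralizers need not be Levi subgroups, so parahoric bundles would be needed. It would also be interesting to know whether Theorem~\ref{thm:3} has analogues for $F_4$ and $G_2$, and whether it is the degree zero part of a duality between cohomology groups.

\section{Preliminaries}
\label{sec:prelim}

From now on $m$ is a generic type of rank $2n$, and $G$ is $\Sym_{2n}$ or $\SO_{2n+1}$. We regard a $G$-bundle as a vector bundle with a bilinear form, oriented in the orthogonal case. For an orthogonal bundle $E$ on $\BP^1$, we write $w(E)\in\BZ/2$ for its second Stiefel--Whitney class. It is locally constant in holomorphic families.

\subsection{Connections and Higgs fields}

Write each eigenvalue as $\xi=\exp(2\pi\sqrt{-1}\,\alpha)$, choosing the logarithms so that $\xi^{-1}$ corresponds to $-\alpha$. This is possible because $\xi\ne-1$. Henceforth we index multiplicities by $\alpha$, so that $m_i(0)$ is the multiplicity of the eigenvalue $1$. Genericity becomes
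\begin{equation}
\label{eq:generic}
\sum_{i,\alpha}\alpha\,\mu_i(\alpha)\notin\BZ\qquad\text{for every selection }\mu .
\end{equation}
Let $a_i\in\fg$ be a semisimple element with the chosen logarithms as eigenvalues. Its centralizer $L_i$ is a product of general linear groups and one factor $\Sym_{m_i(0)}$ or $\SO_{m_i(0)+1}$. Choose a parabolic subgroup $P_i$ with Levi factor $L_i$, and let $\mathfrak n_i$ be the nilradical of its Lie algebra.

Fix a reduced divisor $D=p_1+\dots+p_k$ on $\BP^1$, and put $\CL=K_{\BP^1}(D)$. For $\ve\in\{0,1\}$, let $\CM_\ve$ be the stack of $G$-bundles with a logarithmic $\ve$-connection whose residue at $p_i$ is conjugate to $a_i$. Thus $\CM_1$ classifies connections, and $\CM_0$ classifies Higgs bundles $(E,\phi)$ with $\phi:E\to E\otimes\CL$.

No two eigenvalues of $a_i$ differ by a nonzero integer. The Riemann--Hilbert correspondence \cite{Del70} therefore identifies $\CM_1$ analytically with the quotient stack underlying $X_G(m)$. In particular it preserves connected components and stabilizers.

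For types $\mu,\nu$ of ranks $r,r'$, set
\[
\mu\cdot\nu=(k-2)rr'-\sum_{i,\alpha}\mu_i(\alpha)\nu_i(\alpha),\qquad d(\mu)=\frac{\mu\cdot\mu+h(\mu)}4 .
\]
For both choices of $G$ we have $\dim L_i=\frac12\big(\sum_\alpha m_i(\alpha)^2+m_i(0)\big)$. It follows that $\sum_i\dim G/P_i-\dim G=d(m)$.

Let $\CP$ be the stack of $G$-bundles with a reduction to $P_i$ at each $p_i$. The eigenspaces of the residues define a map $\CM_\ve\to\CP$, whose fibres consist of the $\ve$-connections with residues in $a_i+\mathfrak n_i$. For a point of $\CP$, let $\CA\subset\mathrm{ad}\,E$ be the sheaf of sections preserving the reductions. Then $\chi(\CA)=-d(m)$, and $\CA^*\otimes K_{\BP^1}$ is the sheaf of Higgs fields with residues in $\mathfrak n_i$.

\begin{lem}
\label{lem:smooth}
The stack $\CM_\ve$ is a smooth Deligne--Mumford stack of finite type and of pure dimension $2d(m)$.
\end{lem}

\begin{proof}
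The eigenvalues of the residues on a nonzero invariant isotropic subbundle $W$ would form a selection with sum $-\ve\deg W$. By \eqref{eq:generic}, there is no such $W$.

The splitting type of $E$ is symmetric about zero. If two consecutive degrees differed by more than $k-2$, an isotropic step of the Harder--Narasimhan filtration would be invariant. Hence only finitely many bundles occur, and $\CM_\ve$ has finite type.

Deformations are controlled by the Serre self-dual complex $\CA\to\CA^*\otimes K_{\BP^1}$. Let $s\neq0$ lie in its $\mathbb H^0$. The eigenvalues of $s$ are constant. If one of them is nonzero, its generalized eigenbundle is invariant and isotropic. Otherwise the same is true of the saturated image of the last nonzero power of $s$. Thus $\mathbb H^0=0$, and $\mathbb H^2=0$ by duality. Finally $\dim\mathbb H^1=-2\chi(\CA)$.
\end{proof}

\begin{prop}
\label{prop:compare}
The stacks $\CM_0$ and $\CM_1$ have the same image in $\CP$ and the same number of connected components. For $G=\SO_{2n+1}$, this holds separately for each value of $w(E)$.
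\end{prop}

\begin{proof}
We claim that both images consist of the points at which every element of $H^0(\CA)$ is nilpotent. The obstruction to the existence of an $\ve$-connection with residues in $a_i+\mathfrak n_i$ lies in $H^1(\CA^*\otimes K_{\BP^1})=H^0(\CA)^*$. Its value on $s$ is the sum of $\sum_i\mathrm{tr}(a_is(p_i))$ and $\ve$ times the pairing of $s$ with the Atiyah class (cf.\ \cite[Section~7]{CB04}). If $s$ is nilpotent, the first term vanishes because $a_i$ acts by scalars on the graded pieces of the flag, and the second vanishes by \cite[Proposition~18]{Ati57}.

Conversely, suppose that some $s\in H^0(\CA)$ has a nonzero eigenvalue. Its generalized eigenbundle $W$ is isotropic, and it is a direct summand of $E$ compatibly with the flags. Projecting an $\ve$-connection to $W$ would give a selection with sum $-\ve\deg W$. This proves the claim.

Partition the common image into finitely many irreducible, reduced, locally closed substacks on which $h^0(\CA)$ is constant. Over each piece, $\CM_\ve$ is a torsor under the vector bundle with fibres $H^0(\CA^*\otimes K_{\BP^1})$. So the preimage of each piece is irreducible, of dimension independent of $\ve$. By Lemma~\ref{lem:smooth}, the components of $\CM_\ve$ correspond to the pieces whose preimage has dimension $2d(m)$. The class $w$ is constant on each piece.
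\end{proof}

\subsection{Regular elements}
\label{sec:prelim:regular}

Let $H$ be a connected reductive group with Lie algebra $\fh$, and put $\fc=\fh/\!\!/H$. We use the following standard facts.
\begin{enumerate}
\item[(R1)] The map $\fh^\reg\to\fc$ is smooth and has a section. The action map $H\times\fh^\reg\to\fh^\reg\times_\fc\fh^\reg$ is smooth and surjective (\cite{Kos63}; see \cite[Section~2.1]{Ngo10}). In particular, two elements of $\fh^\reg(\BC[[u]])$ with the same image in $\fc$ are conjugate under $H(\BC[[u]])$.
\item[(R2)] Let $F$ be $\BC(t)$ or $\BC((u))$. Two regular semisimple elements of $\fh(F)$ with the same image in $\fc$ are conjugate under $H(F)$, since every torus over $F$ has trivial $H^1$.
\item[(R3)] Let $H$ be semisimple and simply connected. Let $\psi\in\fh[[u]]$ be regular semisimple over $\BC((u))$, with $\psi(0)$ nilpotent. Then the affine Springer fibre
\[
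\{g\in H(\BC((u)))/H(\BC[[u]])\mid \mathrm{Ad}(g^{-1})\psi\in\fh[[u]]\}
\]
is connected. Indeed, it is the image of the corresponding fibre in the affine flag variety, which is connected by \cite[Section~2]{KL88}.
\end{enumerate}
For the groups $\GL_r$, $\Sym_{2r}$ and $\SO_{2r+1}$, the map to $\fc$ is given by the characteristic polynomial.

\section{Spectral curves}
\label{sec:curves}

\subsection{The surface}
\label{sec:curves:surface}

Let $x$ be the tautological section on the total space of $\CL$. The residue identifies the fibre over $p_i$ with $\BC$. Let $q_{i,\alpha}$ be the point $\alpha$ of this fibre. Compactify the total space by a section $S_\infty$. Blow up all points $q_{i,\alpha}$ with $m_i(\alpha)>0$, and also all points $q_{i,0}$, even if $m_i(0)=0$. We obtain a rational surface $S$ with exceptional curves $e_{i,\alpha}$.

Let $F_i$ be the strict transform of the fibre over $p_i$, and put $Y=2S_\infty+\sum_iF_i$. The canonical two-form of $T^*\BP^1$ has divisor $-Y$ on $S$. If $u$ is a local coordinate at $p_i$, then $S-Y$ has coordinates $(u,y)$ along $e_{i,\alpha}$, where
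\begin{equation}
\label{eq:chart}
x=(\alpha/u+y)\,du .
\end{equation}
Over a point outside $D$, we use the same coordinates with $\alpha=0$.

The map $x\mapsto-x$ induces an involution $\sigma$ of $S$, which negates the two-form. Its fixed locus in $S-Y$ is the strict transform $Z$ of the zero section. Near $Z$ it is given by $(u,y)\mapsto(u,-y)$.

Let $\eta$ be the pullback of the class of the zero section, so that $\eta^2=k-2$. Then $Z$ has class $\eta-\sum_ie_{i,0}$, and $Z^2=-2$. To a type $\mu\le m$ of rank $r$ we attach the class $[\mu]=r\eta-\sum\mu_i(\alpha)e_{i,\alpha}$. We have
\[
[\mu]\cdot[\nu]=\mu\cdot\nu,\qquad[\mu]\cdot Z=h(\mu).
\]
Every type $\mu\le m$ is again generic.

\begin{definition}
\label{def:B}
Let $B(m)$ be the set of polynomials
\[
f=x^{2n}+b_1x^{2n-2}+\dots+b_n,\qquad b_j\in H^0(\BP^1,\CL^{2j}),
\]
that have multiplicity at least $m_i(\alpha)$ at every point $q_{i,\alpha}$. It is either empty or an affine space.
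\end{definition}

For $f\in B(m)$, the curve $f=0$ meets the fibre over $p_i$ in $2n=\sum_\alpha m_i(\alpha)$ points, counted with multiplicity. So its multiplicities are exactly $m_i(\alpha)$, and its strict transform $\Sigma_f$ has class $[m]$ and is disjoint from $Y$. By Hensel's lemma, $\Sigma_f$ is defined in the chart \eqref{eq:chart} by a monic polynomial in $y$ of degree $m_i(\alpha)$. Near $Z$ the local equation is even in $y$.

\begin{lem}
\label{lem:factors}
Every $f\in B(m)$ is squarefree. Each of its monic irreducible factors lies in $B(\mu)$ for a type $\mu\le m$, and these types add up to $m$. In particular $Z\not\subset\Sigma_f$, and $h(m)\ge0$.
\end{lem}

\begin{proof}
Let $g$ be a monic irreducible factor, and let $\mu_i$ be the multiset of its roots over $p_i$. The sum of the roots of $g$ is a section of $\CL$, so the residue theorem gives $\sum\alpha\mu_i(\alpha)=0$. If $g(x)g(-x)$ divided $f$, then $\mu$ would be a selection, contrary to \eqref{eq:generic}. As $f$ is even, it follows that $g(-x)=\pm g(x)$ and $g^2\nmid f$. If $g$ were odd, we would have $g=x$ and $x^2\mid f$. Thus $g$ is even and $\mu$ is a type.

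The multiplicity of $g$ at $q_{i,\alpha}$ is at most $\mu_i(\alpha)$. Summing over the factors of $f$ shows that equality holds.
\end{proof}

\subsection{The general spectral curve}

In this subsection $B(m)$ is assumed to be nonempty.

\begin{lem}
\label{lem:transversal}
For general $f\in B(m)$, the curve $\Sigma_f$ meets $Z$ transversally in $h(m)$ points. Moreover $\dim B(m)=d(m)$.
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma_f$. A difference of two elements of $B(m)$ has degree at most $2n-2$ in $x$, so it vanishes on the fibres over $D$. Such differences are therefore exactly the even sections of $\CO_S(\Sigma-Y)=\CO_S(K_S+\Sigma)$. Since $S$ is rational, adjunction gives an isomorphism
\begin{equation}
\label{eq:adj}
H^0(S,K_S+\Sigma)\simeq H^0(\Sigma,\omega_\Sigma).
\end{equation}
It takes even sections to $\sigma$-anti-invariant forms. The odd sections vanish on $Z$.

Suppose that $\Sigma\cap Z$ is non-reduced for general $f$. By Bertini's theorem on $Z$, it then has a multiple point $Q$ through which all the curves $\Sigma_{f'}$, $f'\in B(m)$, pass. By \eqref{eq:adj}, every section of $\omega_\Sigma$ vanishes at $Q$. Moreover $\Sigma$ is singular at $Q$, because its local equation is even in $y$.

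Let $\fm\subset\CO_\Sigma$ be the ideal sheaf of $Q$. We have $h^1(\fm\,\omega_\Sigma)=h^1(\omega_\Sigma)+1$. By duality, $\mathrm{Hom}(\fm,\CO_\Sigma)$ is strictly larger than $H^0(\CO_\Sigma)$. So there is a rational function $e$, not regular at $Q$, with $e\fm\subset\CO_\Sigma$. Since $\fm$ is not principal at $Q$, in fact $e\fm\subset\fm$. Hence $e$ is integral over $\CO_\Sigma$, and is constant on every irreducible component.

Replacing $e$ by a suitable polynomial in $e$, we may assume that it is idempotent. It defines a decomposition $\Sigma=\Sigma'+\Sigma''$, and the equality $\fm=e\fm+(1-e)\fm$ says that $\Sigma'$ and $\Sigma''$ have intersection multiplicity one at $Q$. But by Lemma~\ref{lem:factors} both curves have local equations in $\BC[[u,y^2]]$, so this multiplicity is even. This proves the first assertion.

Let $\chi^\pm$ be the Euler characteristics of the two eigenspaces of $\sigma$ on $H^*(\CO_\Sigma)$. Adjunction gives $\chi^++\chi^-=-m\cdot m/2$. The involution acts freely on the singular set and has $h(m)$ smooth fixed points. The Riemann--Hurwitz formula on the normalization therefore gives $\chi^+-\chi^-=h(m)/2$. Every component of $\Sigma$ is $\sigma$-stable, so $H^0(\CO_\Sigma)$ is invariant. By \eqref{eq:adj} and duality, $\dim B(m)=-\chi^-=d(m)$.
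\end{proof}

There are finitely many ways to write $m$ as a sum of types. Hence there is a decomposition $m=m^1+\dots+m^c$ such that a general $f\in B(m)$ is a product $f_1\cdots f_c$ of irreducible polynomials $f_j\in B(m^j)$. Here $c=c(m)$, and $c\le n$ because each factor has even degree. Put $C_j=\Sigma_{f_j}$.

\begin{prop}
\label{prop:curve}
For general $f\in B(m)$, the following hold.
\begin{enumerate}
\item The curves $C_1,\dots,C_c$ are pairwise disjoint.
\item With at most one exception, $C_j$ is smooth and rational, with $C_j^2=-2$ and $C_j\cdot Z=2$.
\item If $h(m)>0$, then every $C_j$ meets $Z$. If $h(m)=0$, then $c=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The multiplication map $\prod_jB(m^j)\to B(m)$ is dominant. By Lemma~\ref{lem:transversal},
\[
0\ge d(m)-\sum_jd(m^j)=\frac12\sum_{j<l}C_j\cdot C_l .
\]
The $C_j$ are distinct irreducible curves, so they are disjoint.

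(2) As $C_j$ does not meet $Y$, adjunction gives $C_j^2=2p_a(C_j)-2$. Suppose that $C_j^2\ge0$ and $C_l^2\ge0$ with $j\ne l$. Since $C_j\cdot C_l=0$, the Hodge index theorem shows that $m^j$ and $m^l$ are proportional. The smaller of the two, say $\mu$, satisfies $2\mu\le m$. It is therefore a selection, and its sum is zero by symmetry. This contradicts \eqref{eq:generic}.

So all but at most one of the $C_j$ are smooth rational curves of square $-2$. On such a curve $\sigma$ is a nontrivial involution. It has two fixed points, at which the curve meets $Z$ transversally.

(3) Suppose that $C_j\cap Z=\varnothing$. Then $C_j$ is the exception in (2), and $C_j^2\ge0$. If there is another component $C_l$, then
\[
(C_l+Z)^2=-2+4-2=0,\qquad(C_l+Z)\cdot C_j=0 .
\]
By the Hodge index theorem, $C_j$ is numerically a positive multiple of $C_l+Z$. Intersecting with $e_{i,0}$ gives $m_i^j(0)>0$, and hence $m_i(0)\ge2$, for every $i$. But then $\mu_i=\{0\}$ is a selection with sum zero. This is impossible, so $c=1$ and $h(m)=0$. Both assertions follow.
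\end{proof}

\begin{example}
\label{eg:curve}
We shall follow one example through the paper. Let $k=3$, and let $\xi,\zeta,\gamma_1,\dots,\gamma_n\in\BC^\times$ be multiplicatively independent. Let $m_1$ consist of $n$ copies each of $\xi^{\pm1}$, let $m_2$ consist of $n$ copies each of $\zeta^{\pm1}$, and let $m_3=\{\gamma_1^{\pm1},\dots,\gamma_n^{\pm1}\}$. Any selection contains some $\gamma_j^{\pm1}$ without its inverse, so $m$ is generic. We have $m\cdot m=-2n$ and $h(m)=2n$, so $d(m)=0$.

Here $\CL^2\simeq\CO(2)$. For each $j$ there is thus a section $s_j$ of $\CL^2$ such that $x^2-s_j$ has the type $(\{\xi^{\pm1}\},\{\zeta^{\pm1}\},\{\gamma_j^{\pm1}\})$. Hence $B(m)$ is the single point $\prod_j(x^2-s_j)$, and $c(m)=n$.
\end{example}

\section{Components of the moduli of Higgs bundles}
\label{sec:Higgs}

\subsection{The Hitchin map}
\label{sec:Higgs:map}

Let $(E,\phi)\in\CM_0$. Near $p_i$, the bundle splits according to the eigenvalues of the residue. In a suitable frame we therefore have
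\begin{equation}
\label{eq:normal}
\phi=(a_i/u+\psi(u))\,du,\qquad\psi\in\fl_i[[u]].
\end{equation}
At a point outside $D$ we write $\phi=\psi(u)\,du$ with $\psi\in\fg[[u]]$. We call $(E,\phi)$ \emph{regular} if at every point $\psi(0)$ is a regular element of $\fl_i$ or $\fg$, respectively.

By \eqref{eq:normal}, the characteristic polynomial of $\phi$ is $f$ in the symplectic case and $xf$ in the orthogonal case, for some $f\in B(m)$. This defines the \emph{Hitchin map} $\CM_0\to B(m)$.

In the chart \eqref{eq:chart}, the spectral curve is defined by the characteristic polynomial of the $\alpha$-block of $\psi$. We may split each block further, according to the eigenvalues of $\psi(0)$. This decomposes the germ of $(E,\phi)$ at any $t\in\BP^1$, formal or analytic, as
\begin{equation}
\label{eq:EQ}
\bigoplus_QE_Q .
\end{equation}
Here $Q$ runs over the points above $t$ of $\Sigma_f$, or of $\Sigma_f\cup Z$ in the orthogonal case. The bilinear form pairs $E_Q$ perfectly with $E_{\sigma Q}$ and trivially with the other summands.

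\begin{lem}
\label{lem:regular}
Every fibre of the Hitchin map contains a regular point. Moreover, every connected component of a fibre contains a regular point.
\end{lem}

\begin{proof}
Let $f\in B(m)$. The bundle $\CL$ is trivial on $U=\BP^1-D$. By (R1) for $G$, there is a regular Higgs field over $U$ with polynomial $f$. By (R1) for $L_i$, applied to the local equations of $\Sigma_f$, there is also one of the form \eqref{eq:normal} on the formal disc at $p_i$. On the punctured disc both are regular semisimple by Lemma~\ref{lem:factors}, hence conjugate by (R2). Gluing gives a regular point over $f$.

Now let $(E,\phi)$ be any point over $f$. It is regular outside a finite set. At a point of this set, \eqref{eq:EQ} reduces $\psi$ to a product of Lie algebras. There is a factor $\mathfrak{gl}_r$ for each pair $Q\ne\sigma Q$, and at most one factor $\mathfrak{sp}_{2r}$ or $\mathfrak{so}_{2r+1}$. In each factor, the traceless part of $\psi$ is nilpotent at $u=0$. Its affine Springer fibre for the simply connected group contains a regular point by (R1) and (R2), and is connected by (R3). Varying the lattices in these affine Springer fibres preserves both $f$ and the form \eqref{eq:normal}. This joins $(E,\phi)$ to a regular point.
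\end{proof}

\begin{lem}
\label{lem:dominant}
Every component of $\CM_0$ dominates $B(m)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:regular}, the component contains a regular point $(E,\phi)$, say over $f$. The $G$-bundle $E$ reduces to a maximal torus, so it is trivial on $U$. Thus $(E,\phi)$ is described by a map $U\to\fg^\reg$, elements $\psi_i\in\fl_i^\reg(\BC[[u]])$, and gluing elements in $G(\BC((u)))$.

Let $f'\in B(m)$ be arbitrary, and put $f_s=(1-s)f+sf'$. Hensel's lemma over $\BC[s][[u]]$ gives the local equations of $\Sigma_{f_s}$. By the first smoothness statement in (R1), the map on the affine curve $U$ and the elements $\psi_i$ lift over $\BC[s]/(s^N)$, with the invariants prescribed by $f_s$. By the second smoothness statement, the gluing elements lift as well.

So for every $N$, the $N$-th order neighbourhood of $f$ in the line $\{f_s\}$ lifts to our component. The component is reduced, so a polynomial on $B(m)$ that vanishes on its image vanishes on this line. In particular it vanishes at $f'$.
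\end{proof}

\subsection{Twists}
\label{sec:Higgs:twists}

Assume that $B(m)$ is nonempty. Fix a general $f\in B(m)$ and a regular point $(E,\phi)$ over $f$. By Lemmas~\ref{lem:regular} and~\ref{lem:dominant}, every component of $\CM_0$ contains a regular point over $f$.

Let $R=\prod_j\BC(C_j)$ be the ring of rational functions on $\Sigma_f$. The centralizer of $\phi$ at the generic point of $\BP^1$ is the torus
\[
T=\{\tau\in R^\times\mid\tau\cdot\sigma\tau=1\}.
\]
In the orthogonal case, $T$ acts trivially on $\ker\phi$.

Let $\beta$ be an id\`ele of $R$. Then $\tau=\beta/\sigma\beta$ is an ad\`elic point of $T$. Let $E^\beta$ be the bundle with the same generic fibre as $E$ and with completed stalks $\tau_t\widehat E_t$. The pair $(E^\beta,\phi)$ is isomorphic to $(E,\phi)$ on every formal disc, so it is a regular point over $f$. Let $\delta(\beta)\in(\BZ/2)^c$ be the vector of degrees modulo $2$ of the divisor of $\beta$ on the normalizations of $C_1,\dots,C_c$.

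Let $U^\circ\subset U$ be the open set over which $f$ has $2n$ distinct roots, and let $C_j^\circ$ be its preimage in $C_j$. For a point $P\in C_j^\circ$, we write $E^P$ for the twist by a uniformizer at $P$. It is obtained from $E$ by multiplying one isotropic eigenline by $u$ and the dual eigenline by $u^{-1}$. For an orthogonal bundle, such a modification changes the clutching function by a generator of the fundamental group of the special orthogonal group. Hence it changes $w$.

\begin{prop}
\label{prop:twist}
Every component of $\CM_0$ contains some $(E^\beta,\phi)$. The component containing $(E^\beta,\phi)$ depends only on $\delta(\beta)$.
\end{prop}

\begin{proof}
Let $(E',\phi')$ be a regular point over $f$. It is isomorphic to $(E,\phi)$ at the generic point by (R2), and on every formal disc by (R1). Comparing these isomorphisms shows that its lattices are $\tau_t\widehat E_t$ for an ad\`elic point $\tau$ of $T$. By Hilbert's Theorem 90 at each place, $\tau=\beta/\sigma\beta$ for an id\`ele $\beta$. This proves the first assertion.

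Multiplying $\beta$ by an element of $R^\times$ changes neither $\delta(\beta)$ nor the isomorphism class of the twist. By weak approximation, we may therefore assume that $\beta$ is close to $1$ at the finitely many places outside $U^\circ$, so that the lattices there are unchanged. Over $U^\circ$, units preserve the lattices. The twist now depends only on the divisor of $\beta$, which is supported on $\bigcup_jC_j^\circ$.

Moving one point of this divisor along the connected curve $C_j^\circ$ gives an algebraic family of Higgs bundles. So the component depends only on the degrees of the divisor on the curves $C_j^\circ$. Finally, adding $P+\sigma P$ with $P\in C_j^\circ$ raises the $j$-th degree by two and does not change the twist.
\end{proof}

\subsection{Odd orthogonal and spin groups}

\begin{thm}
\label{thm:SO}
The varieties $X_\Spin(m)$, $X_\SO(m)$ and $X_\Sym(m)$ are nonempty exactly when $B(m)$ is. In that case $X_\SO(m)$ has $2^{c}$ components and $X_\Spin(m)$ has $2^{c-1}$ components, where $c=c(m)$.
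\end{thm}

\begin{proof}
For $\SO_{2n+1}$ and $\Sym_{2n}$, the first assertion follows from Proposition~\ref{prop:compare} and Lemma~\ref{lem:regular}. For $\Spin_{2n+1}$ it will follow from the count.

Let $G=\SO_{2n+1}$ and assume $B(m)\ne\varnothing$. By Proposition~\ref{prop:twist}, the stack $\CM_0$ has at most $2^c$ components. Number the curves so that $C_1,\dots,C_{c-1}$ are smooth and rational. For each $j<c$, we shall construct a locally constant function $w^{(j)}:\CM_0\to\BZ/2$.

By Proposition~\ref{prop:curve} we have $d(m^j)=0$, so $B(m^j)=\{f_j\}$. Thus $f_j$ divides the general member of $B(m)$, and hence every member. For any $f'\in B(m)$, write $f'=f_jg$. The curves $C_j$ and $\Sigma_g$ have no common component by Lemma~\ref{lem:factors}, and their intersection number is zero. So they are disjoint.

Let $Q_1,Q_2$ be the two points of $C_j\cap Z$, lying over $t_1,t_2\in\BP^1$. Regard $g$ as a section of the line bundle of class $[m-m^j]$ on $S$. Its value at $Q_\nu$ is a nowhere vanishing affine function of $f'\in B(m)$, so it is constant. In other words, the leading Taylor term of $g|_{x=0}$ at $t_\nu$ does not depend on $f'$. This term has even order: the order is $m_i(0)-m_i^j(0)$ if $t_\nu=p_i$, and zero if $t_\nu\notin D$. For $\nu=1,2$, fix a square root $\rho_\nu$ of this leading term.

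Now let $(E',\phi')$ be any point of $\CM_0$, lying over $f'$. Over $\BP^1-\{t_1,t_2\}$, the curve $C_j$ is disjoint from $\Sigma_g\cup Z$. The summands in \eqref{eq:EQ} with $Q\in C_j$ therefore form a nondegenerate subbundle $V$ of $E'$ on this open set.

Over a small disc around $t_\nu$, the curve $C_j\cup Z$ is disjoint from $\Sigma_g$. This gives an orthogonal decomposition $E'=W_\nu\oplus W_\nu^\perp$ on the disc, where $\phi'$ has characteristic polynomial $xf_j$ on $W_\nu$ and $g$ on $W_\nu^\perp$. The Pfaffian of $\phi'$ on $W_\nu^\perp$ is a square root of $g|_{x=0}$, whose sign depends on an orientation. Orient $W_\nu^\perp$ so that this Pfaffian has leading term $\rho_\nu$. Since $E'$ is oriented, this orients $W_\nu$.

On the punctured disc we have $W_\nu=V\oplus\ker\phi'$, and the orientation gives an isometry $\ker\phi'\simeq\det V$. Use these isometries to glue $W_1$ and $W_2$ to $V\oplus\det V$. The result is an orthogonal bundle on $\BP^1$, and we define $w^{(j)}(E',\phi')$ to be its second Stiefel--Whitney class. In a small holomorphic family of Higgs bundles, the same discs can be used for all members, and all the data vary holomorphically. Hence $w^{(j)}$ is locally constant.

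Consider a twist by a point $P\in C_l^\circ$, as in Section~\ref{sec:Higgs:twists}. It does not alter the data near $t_1$ and $t_2$, and it modifies $V$ if and only if $l=j$. So it always changes $w$, and it changes $w^{(j)}$ exactly when $l=j$. It follows that
\[
(w^{(1)},\dots,w^{(c-1)},w):\pi_0(\CM_0)\longrightarrow(\BZ/2)^c
\]
is surjective, and hence bijective. By Proposition~\ref{prop:compare}, the stack $\CM_1$ has $2^{c-1}$ components for each value of $w$.

It remains to pass to $\Spin_{2n+1}$. The classes in $\SO_{2n+1}$ have connected centralizers, so each lifted class maps isomorphically to its image. Thus $X_\Spin(m)$ is the open and closed subset of $X_\SO(m)$ on which the product of the lifts is $1$ rather than $-1$. Suppose first that the lifts are obtained by exponentiating the residues in $\Spin_{2n+1}$. Then the product is $1$ exactly when the bundle underlying the connection lifts to $\Spin_{2n+1}$, that is, when $w=0$. Any other choice of lifts multiplies the product by a fixed sign. In every case $X_\Spin(m)$ corresponds to a single value of $w$.
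\end{proof}

\begin{cor}
\label{cor:conn}
If $X_\Spin(m)$ is nonempty and $\sum_i\max_\alpha m_i(\alpha)\le2n(k-2)$, then $X_\Spin(m)$ is connected.
\end{cor}

\begin{proof}
The inequality gives $\mu\cdot m\ge0$ for every type $\mu\le m$. If $c\ge2$, then Proposition~\ref{prop:curve} gives $m^j\cdot m=-2$ for some $j$. Hence $c=1$.
\end{proof}

\subsection{Symplectic groups}

\begin{thm}
\label{thm:Sp}
Suppose that $B(m)$ is nonempty. Then $X_\Sym(m)$ is connected if $h(m)>0$, and has exactly two components if $h(m)=0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:compare}, it suffices to treat $\CM_0$. We keep the notation of Section~\ref{sec:Higgs:twists}.

Suppose that $h(m)>0$. By Lemma~\ref{lem:transversal} and Proposition~\ref{prop:curve}, each $C_j$ meets $Z$ transversally at some point $Q$. The function $y$ is a uniformizer of $C_j$ at $Q$. Let $\beta_j$ be the id\`ele equal to $y$ at $Q$ and to $1$ elsewhere. Then $\beta_j/\sigma\beta_j$ acts by $-1$ on the summand $E_Q$ and trivially on the other summands. Hence $E^{\beta\beta_j}=E^\beta$ for every $\beta$. The vectors $\delta(\beta_j)$ form a basis of $(\BZ/2)^c$, so $\CM_0$ is connected by Proposition~\ref{prop:twist}.

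Suppose that $h(m)=0$. Then $c=1$, so there are at most two components. To separate them, choose one element from each pair $\pm\alpha$ of nonzero eigenvalues of each $a_i$. Given $(E',\phi')\in\CM_0$, let $N\subset E'$ be the sheaf of sections whose value at each $p_i$ lies in the sum of the chosen eigenspaces and the kernel of the residue. If $\omega$ is the symplectic form, then $\omega(\phi'v,v')$ is symmetric in $v$ and $v'$, and it has no poles for $v,v'\in N$. We obtain a symmetric map
\[
N\longrightarrow N^*\otimes K_{\BP^1},
\]
which is generically invertible by Lemma~\ref{lem:factors}. Since $h(m)=0$, we have
\[
\deg N=-\tfrac12\sum_i(2n-m_i(0))=-2n=\deg(N^*\otimes K_{\BP^1}).
\]
So the map is an isomorphism, and $N(1)$ is an orthogonal bundle. The class $w(N(1))$ is locally constant on $\CM_0$, and it changes under a twist by a point of $C_1^\circ$. Hence there are exactly two components.
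\end{proof}

\begin{example}
The case $h(m)=0$ occurs for every $n\ge2$. Take $k=3$, and let the eigenvalue $1$ have multiplicities $2n-2$, $2$ and $0$. Let the remaining eigenvalues be simple, and multiplicatively independent up to inversion. Then $m$ is generic, $h(m)=0$ and $d(m)=n-2$.

Choose a coordinate $t$ with $p_1=0$ and $p_2,p_3$ finite. The members of $B(m)$ have the form
\[
x^{2n}+\sum_{j=1}^nt^{2j-2}s_j(t)x^{2n-2j},\qquad\deg s_j\le2 .
\]
The remaining conditions prescribe $s_j(p_2)$ and $s_j(p_3)$ for all $j$, together with $s_1(p_1)$ and $s_n'(p_2)$. Each $s_j$ is subject to at most three interpolation conditions, so $B(m)\neq\varnothing$.
\end{example}

\section{Langlands duality}
\label{sec:dual}

\subsection{Generic stabilizers}

Put $\kappa=2^{c(m)}$ if $G=\Sym_{2n}$. If $G=\SO_{2n+1}$, put $\kappa=1$ when $h(m)>0$ and $\kappa=2$ when $h(m)=0$.

\begin{lem}
\label{lem:aut}
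A general point of any component of $\CM_0$ has exactly $\kappa$ automorphisms.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dominant}, such a point $(E,\phi)$ lies over a general $f$. An automorphism is an element of $T$ with constant eigenvalues, so it is given by a sign on each $C_j$.

In the symplectic case the curves $C_j$ are disjoint, so \eqref{eq:EQ} splits $E$ into $c$ summands and all signs occur. Likewise, in the orthogonal case with $h(m)=0$, the only curve $C_1$ is disjoint from $Z$ and both signs occur.

Suppose that $G=\SO_{2n+1}$ and $h(m)>0$. Each $C_j$ meets $Z$ transversally at some point $Q$, and $E_Q$ has rank three. An automorphism with sign $-1$ on $C_j$ would split off from $E_Q$ a nondegenerate $\psi$-stable summand of rank two, with spectral curve $C_j$. The determinant of $\psi$ on this summand is the square of a Pfaffian. But it has a simple zero by transversality. So all signs are $+1$.
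\end{proof}

\begin{thm}
\label{thm:dual}
A general point of any component of $X_G(m)$ has a stabilizer of order $\kappa$ in $G$. Consequently, Theorem~\ref{thm:3} holds.
\end{thm}

\begin{proof}
We use two properties of a smooth connected Deligne--Mumford stack of finite type. At a general point, the automorphism group acts trivially on the tangent space. At any point, a group of automorphisms that acts trivially on the tangent space embeds in the automorphism group of a general point.

Let $\Gamma$ be the automorphism group of a general point $z$ of a component of $\CM_\ve$. It acts on the fibre of $\CM_{1-\ve}\to\CP$ over the image of $z$. By Proposition~\ref{prop:compare}, this fibre is a nonempty affine space, so it contains a $\Gamma$-fixed point $z'$. By the proof of Lemma~\ref{lem:smooth}, the tangent spaces at $z$ and $z'$ both have class
\[
\chi(\CA^*\otimes K_{\BP^1})-\chi(\CA)
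\]
in the representation ring of $\Gamma$. Thus $\Gamma$ acts trivially on the tangent space at $z'$, and it embeds in the generic automorphism group of the component containing $z'$.

Take $\ve=1$ and apply Lemma~\ref{lem:aut}. We find that the generic stabilizer on every component of $\CM_1$ has order at most $\kappa$. If $\kappa$ is the order of the centre of $G$, this proves the first assertion.

Taking $\ve=0$ shows that the order $\kappa$ is attained on some component of $\CM_1$, and in the orthogonal case on a component with either value of $w$. Suppose that $\kappa$ exceeds the order of the centre. If $G=\Sym_{2n}$, then $c\ge2$, so $h(m)>0$ and $\CM_1$ is connected. If $G=\SO_{2n+1}$, then $h(m)=0$, so $c=1$ and each value of $w$ gives a single component. This proves the first assertion in all cases.

The generic stabilizer in $\PSp_{2n}$ therefore has order $2^{c(m)-1}$. Theorem~\ref{thm:3} follows by comparison with Theorems~\ref{thm:SO} and~\ref{thm:Sp}.
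\end{proof}

\subsection{Rigid orthogonal local systems}

\begin{example}
\label{eg:rigid}
We return to the type $m$ of Example~\ref{eg:curve}, for which $d(m)=0$, $c(m)=n$ and $h(m)>0$. By Theorem~\ref{thm:SO}, the variety $X_\Spin(m)$ consists of $2^{n-1}$ points, and $X_\SO(m)$ consists of $2^n$ points. By Lemma~\ref{lem:smooth}, the corresponding local systems are cohomologically rigid.

By Theorem~\ref{thm:dual}, every point of $X_\SO(m)$ has trivial stabilizer. Genericity excludes invariant isotropic subspaces, so a proper nonzero invariant subspace would be nondegenerate and would give a nontrivial stabilizer. The $2^n$ local systems are therefore irreducible of rank $2n+1$. By Schur's lemma, a linear isomorphism between two of them can be rescaled to lie in $\SO_{2n+1}$. Hence they are pairwise non-isomorphic, although they all have the same local monodromy.
\end{example}

\begin{thebibliography}{CBVdB04}

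\bibitem[Ati57]{Ati57} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[BR13]{BR13} M.~Bogner and S.~Reiter, \emph{On symplectically rigid local systems of rank four and Calabi--Yau operators}, J. Symbolic Comput. \textbf{48} (2013), 64--100.

\bibitem[CB04]{CB04} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES \textbf{100} (2004), 171--207.

\bibitem[CBVdB04]{CBVdB04} W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. \textbf{155} (2004), 537--559.

\bibitem[Del70]{Del70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

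\bibitem[DDP18]{DDP18} D.-E. Diaconescu, R.~Donagi and T.~Pantev, \emph{BPS states, torus links and wild character varieties}, Comm. Math. Phys. \textbf{359} (2018), 1027--1078.

\bibitem[DP12]{DP12} R.~Donagi and T.~Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. \textbf{189} (2012), 653--735.

\bibitem[GKNW]{GKNW} S.~Giannini, M.~Kamgarpour, G.~Nam and B.~Whitbread, \emph{Counting points on generic character varieties}, arXiv:2409.04735.

\bibitem[HLRV13]{HLRV13} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. \textbf{234} (2013), 85--128.

\bibitem[Hit07]{Hit07} N.~Hitchin, \emph{Langlands duality and $G_2$ spectral curves}, Q. J. Math. \textbf{58} (2007), 319--344.

\bibitem[KNP]{KNP} M.~Kamgarpour, G.~Nam and A.~Pusk\'as, \emph{Arithmetic geometry of character varieties with regular monodromy}, arXiv:2209.02171.

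\bibitem[Kat96]{Kat96} N.~M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton University Press, 1996.

\bibitem[KL88]{KL88} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[Kos63]{Kos63} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[LL25]{LL25} J.~C. Lee and S.~Lee, \emph{Relative spectral correspondence for parabolic Higgs bundles and Deligne--Simpson problem}, arXiv:2509.08527.

\bibitem[Mum71]{Mum71} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[Ngo10]{Ngo10} B.~C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem[Shu26]{Shu26} C.~Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

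\bibitem[Sza15]{Sza15} S.~Szab\'o, \emph{The birational geometry of irregular Higgs bundles}, arXiv:1502.02003.

\bibitem[WWW24]{WWW24} B.~Wang, X.~Wen and Y.~Wen, \emph{Springer correspondence and mirror symmetries for parabolic Hitchin systems}, arXiv:2403.07552.

\end{thebibliography}

\end{document}
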